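# Perfect sampling of invariant measures of diffusions in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that returns a point distributed exactly according to the invariant law of an ergodic diffusion. It uses only point evaluations of the coefficients and of a Lyapunov function. The diffusion may be non-reversible and non-confluent, and its noise may be multiplicative and degenerate of kinetic type. The diffusion matrix need only be locally Hölder and the drift measurable, and both may grow polynomially. The expected cost is finite. Given a bound on the mixing time, the cost is linear in that bound and polynomial in the dimension. Every square-integrable observable can therefore be estimated without bias at the optimal cost $O(\varepsilon^{-2})$. The main tool is a parametrix expansion whose terms are all nonnegative.

## 1. Introduction

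The invariant law $\nu$ of a non-reversible diffusion usually has no formula, so Metropolis corrections are unavailable. One computes $\nu(f)$ by running a discretization for a long time. This leaves one bias from the time step and another from the initial condition. Pagès and Panloup [PP] use multilevel extrapolation to approach the cost $\varepsilon^{-2}$ that a "(virtual) unbiased simulation" would need for root mean square error $\varepsilon$. We show that such a simulation can actually be carried out.

### 1.1 Previous results

**Estimating $\nu(f)$.** The cost in [PP] is $\varepsilon^{-2}\log(1/\varepsilon)$. It requires smoothness, strong confluence, and a growth hypothesis on the coefficients of the bias expansion. Cost $O(\varepsilon^{-2})$ is known for contractive equations with additive noise [GMSVZ]. Without contractivity, Fang and Giles [FG] obtain $\varepsilon^{-2}\log^2(1/\varepsilon)$, and [RH] lowers the power of the logarithm to $3/2+o(1)$ for Lipschitz $f$. These methods do not produce exact samples.

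**Exact simulation on a finite horizon.** The method of Beskos and Roberts [BR] needs a reduction to additive noise and gradient drift. Blanchet and Zhang [BZ] treat general elliptic diffusions, with infinite expected cost. Blanchet, Jin and Liu [BJL] recently obtained finite expected cost for uniformly elliptic diffusions with bounded coefficients and bounded continuous first derivatives. Their rejection constant is exponential in the dimension.

**Perfect sampling of Markov chains.** Regeneration gives perfect samplers for uniformly ergodic chains; see [AGT, W, LDL]. On finite state spaces, rapid mixing implies polynomial-time perfect sampling [GLMP]. That reduction occasionally computes the relevant probabilities exactly, which finitely many evaluations of a diffusion's coefficients cannot do.

To my knowledge, no perfect sampler of finite expected cost was known for the invariant law of a general multidimensional diffusion on $\mathbb R^d$, even with smooth coefficients.

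### 1.2 Setting

Fix $m_1,\dots,m_d\in\{1,\dots,m\}$ and put $N=\sum m_i$. Write $x\in\mathbb R^N$ as $(x_{i,j})$, with $i\le d$ and $j\le m_i$. Define $(Bx)_{i,1}=0$ and $(Bx)_{i,j}=x_{i,j-1}$ for $j\ge2$. Let $E$ embed $\mathbb R^d$ as the coordinates $(i,1)$, and put $\nabla_E=E^\top\nabla$. We consider the equation and generator
$$
dX_t=BX_t\,dt+E\big(b(X_t)\,dt+a(X_t)^{1/2}dW_t\big),\qquad
L=\tfrac12a:\nabla_E^2+b\cdot\nabla_E+Bx\cdot\nabla . \tag{1}
$$
For $m=1$ this is a general elliptic diffusion. The case $m_i\equiv2$ contains kinetic Langevin equations.

Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix $\alpha\in(0,1]$, $p\ge0$ and $\Lambda\ge1$, and put $w(x)=\Lambda\langle x\rangle^p$ and $r=7p/\alpha$.

**(A)** The drift $b$ is Borel, $|b(x)|\le w(x)$ and $|Bx|\le w(x)$. The matrix $a$ is symmetric, $w^{-1}I\le a\le wI$, and $\|a(x)-a(y)\|\le w(y)|x-y|^\alpha$ for $|x-y|\le1$, in operator norm.

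**(L)** We have $p\ge1$, and there are $V\in C^2$ and $p'>0$ with
$$
\langle x\rangle^{6r}\le V\le\Lambda\langle x\rangle^{p'},\qquad |\nabla V|\le\Lambda V,\qquad LV\le\Lambda-V^{5/6}/\Lambda .
$$

Under (A), the martingale problem is well posed provided a global solution exists from every point. Condition (L) guarantees this existence. Both facts are proved in [P]. We write $P_t$ for the semigroup and $\|\mu-\mu'\|=\sup_S|\mu(S)-\mu'(S)|$.

We use the real-number model, as in [BJL]. The elementary operations are arithmetic, comparisons, $\exp$, $\log$, and uniform and Gaussian draws. One unit of **cost** is one evaluation of $a$, $b$ or $V$, or $N^3$ elementary operations. The algorithm knows the constants in the assumptions.

The letter $c$ and the notation $O(\cdot)$ stand for computable constants that depend only on $(m,\alpha,p,p')$. In particular they do not depend on $d$ or $\Lambda$. We write poly for any quantity bounded by $c(d\Lambda)^c$.

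### 1.3 Results

**Theorem 1 (perfect sampling).** *Assume (A) and (L). Then (1) has a unique invariant probability $\nu$.*

*(a) There is an algorithm whose output has law exactly $\nu$ and whose expected cost is at most $\exp(c(d\Lambda)^c)$.*

*(b) Suppose the algorithm is also given $T\ge1$ such that*
$$
\|P_T(x,\cdot)-P_T(x',\cdot)\|\le\tfrac12\qquad\text{for all }|x|,|x'|\le4\Lambda. \tag{M}
$$
*Then $\nu$ can be sampled exactly at expected cost at most $c\,T(d\Lambda)^c$.*

**Theorem 2 (exact transitions).** *Assume (A) and that global solutions exist. For every $x$ and $t$, the law $P_t(x,\cdot)$ can be sampled exactly at expected cost at most*
$$
c+c\,(d\log 2d)^{1+2/\alpha}\int_0^t\mathbb E_x\,w(X_v)^{7/\alpha}\,dv .
$$

For time-homogeneous equations, Theorem 2 removes the differentiability, boundedness and uniform ellipticity assumed in [BJL]. It also replaces exponential by polynomial dependence on $d$. For bounded measurable drift and bounded, uniformly elliptic, Lipschitz $a$, the cost per unit time is of order $(d\log 2d)^3$ at fixed $\Lambda$. Unlike [BJL], we do not treat bridges or time-dependent coefficients.

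**Corollary 3.** *Assume (A) and (L). For every $f\in L^2(\nu)$ there is an unbiased estimator of $\nu(f)$ with root mean square error at most $\varepsilon$ and expected cost of order $\varepsilon^{-2}$. Under (M), its expected cost is at most*
$$
c\,T(d\Lambda)^c\big(1+\varepsilon^{-2}\operatorname{Var}_\nu f\big).
$$
*The order $\varepsilon^{-2}$ is optimal over this class.*

**Examples.**

1. Let $m=1$ and assume (A). The mean-reversion hypothesis (S) of [PP], with Lyapunov function $V_0$, implies (L). Take for $V$ a multiple of a high power of $1+V_0$, and enlarge the constants. The confluence and Poisson-equation hypotheses of [PP] are not needed.
2. Let $m=1$, $a\le\Lambda_0I$ and $b(x)\cdot x\le\Lambda_0-|x|/\Lambda_0$. Then (L) holds with $V=\langle x\rangle^{6r}$ and $\Lambda$ polynomial in $d\Lambda_0$.
3. For a position $z$ and velocity $v$, let $b=-v-z+b_0(v,z)$, with $b_0$ and $a$ bounded. Then (L) holds with $V=(1+2|z|^2+2z\cdot v+2|v|^2)^{3r}$.

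Theorem 1 is a complexity result. The degree of the polynomial is large, and a rarely used branch of the algorithm is very expensive. I make no claim of practical efficiency.

### 1.4 Method

The proof has three parts.

1. We damp Levi's parametrix and compose it with a convex cutoff. This makes it a compactly supported subsolution, so the whole parametrix series is nonnegative and can be sampled by rejection (Sections 3 and 4).
2. We sample $\nu$ conditioned on a ball by regeneration. Deciding whether a given step regenerates is exponentially expensive. However, we only need to know that some step regenerates, and this can almost always be certified at no cost (Section 5).
3. We recover the tails of $\nu$ from excursions tilted by a Lyapunov function (Section 6).

Several ideas come from earlier work. Randomized parametrix series with signed terms appear in [BK, BJL]. Levi functions with nonnegative kernels are used in Monte Carlo methods for boundary value problems [ENS]. Deriving the expansion from Itô's formula follows [BP]. The slow sampler in Section 5 is read-once coupling from the past [W]. Regeneration is combined with Bernoulli factories in [LDL], and a rarely invoked exponential-time routine is used in [GLMP].

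## 2. Sampling tools

A **sampler** for a sub-probability measure $\mu$ returns a point in $S$ with probability $\mu(S)$, and otherwise reports failure. Write $|\mu|$ for the total mass. Costs are expected costs, all calls use fresh randomness, and costs of repeated calls are added by Wald's identity.

We use one external algorithm, Huber's linear Bernoulli factory [H]. Given $\lambda>1$, $\epsilon\in(0,1)$ and a coin of unknown probability $u$ with $\lambda u\le1-\epsilon$, it produces a coin of probability $\lambda u$ using $O(\lambda/\epsilon)$ flips and operations in expectation.

**(T1) Rejection.** Repeating a sampler for $\mu$ until it succeeds samples $\mu/|\mu|$. The cost is multiplied by $1/|\mu|$.

**(T2) Amplification.** If $\lambda>1$ and $\lambda|\mu|\le1-\epsilon$, a sampler for $\mu$ gives one for $\lambda\mu$. The cost is multiplied by $O(\lambda/\epsilon)$.

To see this, apply Huber's factory to the success indicator, and on heads apply (T1). The second stage uses $\lambda|\mu|\cdot|\mu|^{-1}=\lambda$ calls on average.

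**(T3) Ratios.** Given coins of probabilities $u_0$ and $u_1>0$ with $u_0\le2u_1$, one can flip a coin of probability $u_0/(8u_1)$ using $O(1/u_1)$ flips.

Repeatedly choose the first coin with probability $1/9$ and the second otherwise, and flip it, until heads appears. The last coin flipped is the first one with probability $u=u_0/(u_0+8u_1)\le1/5$. Huber's factory turns this into a $2u$-coin. Draw $n\ge1$ with probability $2^{-n}$, and return heads if $n$ flips of the $2u$-coin all give heads. This has probability $\sum_{n\ge1}u^n=u_0/(8u_1)$.

**(T4) Series.** Suppose the nonnegative kernels $\mathcal K_0/\lambda$, $2\mathcal K_1$ and $\mathcal K_2$ have samplers of cost $O(1)$. Then so does $(2\lambda)^{-1}\sum_{n\ge0}\mathcal K_0\mathcal K_1^n\mathcal K_2$.

Draw $n\ge0$ with probability $2^{-n-1}$ and run the samplers in succession.

## 3. A nonnegative parametrix

### 3.1 Gaussian kernels

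For a positive definite $d\times d$ matrix $A$, put
$$
\Sigma_t^A=\int_0^te^{vB}EAE^\top e^{vB^\top}dv,\qquad
q_t^A(x,y)=\big|(\Sigma^A_t)^{-1/2}(y-e^{tB}x)\big|^2 .
$$
Let $g_t^A(x,\cdot)$ be the Gaussian density with mean $e^{tB}x$ and covariance $\Sigma_t^A$. In the variable $x$ it solves $\partial_tg=\frac12A:\nabla_E^2g+Bx\cdot\nabla g$.

The map $A\mapsto\Sigma_t^A$ is linear and preserves the order of symmetric matrices. The entry of $\Sigma_t^A$ at $((i,j),(k,l))$ is
$$
\frac{A_{ik}\,t^{j+l-1}}{(j+l-1)(j-1)!\,(l-1)!}.
$$
So $\Sigma_t^I$ is block diagonal with blocks of size at most $m$. Put $D=\sum m_i^2$, so that $d\le N\le D\le m^2d$. Scaling each block gives
$$
c^{-1}t^{2m-1}I\le\Sigma_t^I\le ctI\quad(t\le2),\qquad
\det\Sigma_t^I\ge c^{-N}t^D\quad(t>0). \tag{2}
$$

Every polynomial $f$ of degree less than $m$ satisfies $f(t)^2\le(m^2/t)\int_0^tf^2$, by expansion in Legendre polynomials. Apply this to the components of $v\mapsto A^{1/2}E^\top e^{vB^\top}z$, for $z\in\mathbb R^N$. It follows that $J=(\Sigma_t^A)^{-1/2}e^{tB}EA^{1/2}$ satisfies $\|J\|^2\le m^2/t$.

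Write $g=g_t^A$, $q=q_t^A$ and $\xi=(\Sigma_t^A)^{-1/2}(y-e^{tB}x)$. Differentiating in $x$ gives
$$
A^{1/2}\nabla_E\log g=J^\top\xi,\qquad
g^{-1}A^{1/2}(\nabla_E^2g)A^{1/2}=J^\top\xi\xi^\top J-J^\top J .
$$
Hence, with $\|\cdot\|_1$ the trace norm,
$$
|A^{1/2}\nabla_E\log g|^2\le\frac{m^2q}t,\qquad
\|A^{1/2}(\nabla_E^2g)A^{1/2}\|_1\le\frac{m^2(q+N)}t\,g. \tag{3}
$$

### 3.2 The construction

The constants $\eta\in(0,1]$ and $c_0$ will be fixed in Lemma 4. Put
$$
\kappa_*(x)=c_0\,(d\log2d)^{1+2/\alpha}\,w(x)^{7/\alpha}.
$$
Call a function $\kappa$ **admissible** if $\kappa\ge\kappa_*$ and $\log\kappa$ is $r$-Lipschitz. The function $\kappa_*$ is itself admissible.

Let $\beta=\alpha/8$, and define
$$
\chi(s)=s+\eta\,(2s+s^\beta/\beta),\qquad \Phi(z)=(z-1)_+^3/z^2 .
$$
The function $\Phi$ is $C^2$ on $(0,\infty)$ and vanishes on $(0,1]$. Also $\Phi(2)=1/4$, and $\Phi(z)/z\to1$ as $z\to\infty$. For $z\ge1$ we have $z\Phi'-\Phi=3(1-1/z)^2$ and $z^2\Phi''=6(z-1)/z^2$. Therefore
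$$
0\le\Phi\le z,\qquad0\le\Phi'\le1,\qquad0\le z\Phi'-\Phi\le3,\qquad0\le z^2\Phi''\le\tfrac32. \tag{4}
$$

For admissible $\kappa$, define
$$
G_t(x,y)=e^{-\chi(\kappa(y)t)}g_t^{a(y)}(x,y),\qquad Z_t=\Phi(G_t),\qquad
H_t=(L_x-\partial_t-\kappa(x))Z_t .
$$
The coefficient is frozen at $y$, so it is never differentiated. Both $Z_t(x,y)$ and $H_t(x,y)$ can be computed at cost $O(1)$ from $a(x)$, $b(x)$ and $a(y)$.

We dominate these kernels by the probability densities
$$
\rho(s)=\frac{\beta s^{\beta-1}}{(1+s^\beta)^2},\qquad \gamma_x(t)=\kappa(x)\rho(\kappa(x)t),
$$
$$
\Gamma_t(x,y)=\tfrac12g_t^{a(x)}(x,y)+\tfrac12t^{-N/4}\,\mathbf 1\{|y-x|_\infty\le t^{1/4}/2\}.
$$
Each can be sampled at cost $O(1)$; the distribution function of $\rho$ is $s^\beta/(1+s^\beta)$. Since $0<-s\rho'(s)/\rho(s)<2$,
$$
\rho\text{ is decreasing and }\rho(s/2)\le4\rho(s). \tag{5}
$$

**Lemma 4.** *One can choose $\eta$ and $c_0$, depending only on $(m,\alpha,p)$, so that the following hold for every admissible $\kappa$.*

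1. *$Z_t(x,y)=H_t(x,y)=0$ unless $t\le1$, $|x-y|\le1/\Lambda$ and $\frac12\le\kappa(x)/\kappa(y)\le2$.*
2. *$0\le Z_t(x,y)\le e^{-\kappa(y)t}g_t^{a(x)}(x,y)$.*
3. *$0\le H_t(x,y)\le2^{-7}\gamma_x(t)\Gamma_t(x,y)$.*
4. *$Z_t(x,y)\ge1/4$ if $1\le\kappa(y)t\le2$ and $q_t^{a(y)}(x,y)\le1$.*

*Proof.* In this proof $c$ does not depend on $\eta$ or $c_0$. We first choose $\eta$ small, and then $c_0$ large. Abbreviate
$$
\kappa=\kappa(y),\quad w=w(y),\quad A=a(y),\quad g=g_t^A(x,y),\quad q=q_t^A(x,y),
$$
$$
s=\kappa t,\quad\ell=D\log\kappa,\quad\psi=1+\log_+(1/s),\quad\zeta=w^3\ell\,(\ell/\kappa)^{\alpha/2}.
$$

The quantity $\zeta^{2/\alpha}=w^{6/\alpha}\ell^{1+2/\alpha}/\kappa$ decreases in $\kappa$ for large $\kappa$. Also $\log\kappa_*(y)\le c\log c_0\,\log(2d)\log(2w)$. Hence
$$
\zeta^{2/\alpha}\le c(\log c_0)^{1+2/\alpha}/c_0,
$$
so $\zeta$ is uniformly as small as we wish. In particular $1\le\ell\le\kappa$, and so
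$$
w^6\ell^3/\kappa\le\zeta^2. \tag{6}
$$

Under the hypotheses of claim 4, (2) and (6) give $G\ge c^{-1}(cw/\kappa)^{-N/2}\ge2$. This proves claim 4. Where $G\le1$, both $Z$ and $H$ vanish. From now on assume $G>1$.

*Localization.* By (2), $G\le e^{-s}(cw)^{N/2}t^{-D/2}e^{-q/2}$. Since $cw\le\kappa$, this gives $s+q/2\le\ell-\frac D2\log s$. Consequently
$$
s\le\ell,\qquad q+N\le3\ell\psi,\qquad t\le\ell/\kappa\le\zeta^2w^{-6}\le\tfrac1{16}. \tag{7}
$$
We have $|y-e^{tB}x|^2\le cwtq$ and $|e^{-tB}y-y|\le ct|By|\le ctw$. Using $s^{1/4}\psi^{1/2}\le c\ell^{1/4}$ and (6), we obtain
$$
|x-y|\le cw(t\ell\psi)^{1/2}\le cw\ell^{3/4}\kappa^{-1/4}t^{1/4}\le\tfrac12t^{1/4}\le\zeta^{1/2}/\Lambda. \tag{8}
$$
It follows that $w(x)\le2w$ and $|\kappa(x)-\kappa|\le\eta\kappa/2$. This proves claim 1.

*The freezing error.* Let $\Delta=\|A^{-1/2}a(x)A^{-1/2}-I\|$. By (A) and the first inequality in (8),
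$$
\Delta\le w^2|x-y|^\alpha\le c\zeta\ell^{-1}(s\psi)^{\alpha/2}\le\tfrac12 .
$$
Since $\beta<\alpha/2$, (6) and (7) now give
$$
\Delta(q+N)+w^{3/2}(tq)^{1/2}\le c\zeta(s^\beta+s). \tag{9}
$$
The matrix $\Sigma_t^{a(x)}$ lies between $(1-\Delta)\Sigma_t^A$ and $(1+\Delta)\Sigma_t^A$. Thus
$$
\log\big(g/g_t^{a(x)}(x,y)\big)\le\Delta(q+N)\le\eta(s^\beta+s)\le\chi(s)-s .
$$
Therefore
$$
G\le e^{-s}g_t^{a(x)}(x,y), \tag{10}
$$
which proves claim 2.

*Positivity.* We have $(L-\partial_t)g=\frac12(a(x)-A):\nabla_E^2g+b(x)\cdot\nabla_Eg$. By (3) and (9),
$$
|(L-\partial_t)g|/g\le c\zeta(s^\beta+s)/t\le\eta\kappa(1+s^{\beta-1}).
$$
On the other hand, $\kappa\chi'(s)=\kappa+\eta\kappa(2+s^{\beta-1})$. Together with $|\kappa(x)-\kappa|\le\eta\kappa$, this yields
$$
0\le(L-\partial_t-\kappa(x))G\le2\eta\kappa(2+s^{\beta-1})\,G. \tag{11}
$$
The chain rule gives
$$
H=\Phi'(G)\,(L-\partial_t-\kappa(x))G+\kappa(x)\big(G\Phi'(G)-\Phi(G)\big)+\tfrac12G^2\Phi''(G)\,|a(x)^{1/2}\nabla_E\log g|^2 .
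$$
All three terms are nonnegative, by (4) and (11).

*The upper bound.* By (10) and (11), the first term is at most $c\eta\kappa\rho(s)g_t^{a(x)}(x,y)$. By (3), (4) and (7), the other two terms add up to at most $c\kappa\ell\psi/s$.

For $s\le\ell$ we have $\rho(s)\ge c^{-1}s^{\beta-1}\ell^{-2\beta}$. Since $t\le1/16$, we also have $t^{N/4}\le2^{1-N}(s/\kappa)^{1/4}$. Hence
$$
\frac{\kappa\ell\psi/s}{\kappa\rho(s)\,t^{-N/4}}
\le c\,\ell^{1+2\beta}\psi s^{1/4-\beta}\,2^{-N}\kappa^{-1/4}
\le c\,\ell^22^{-N}\kappa^{-1/4}\le c\,\kappa^{-1/4}\log^2\kappa\le\eta .
$$
By (8), $y$ lies in the cube in the definition of $\Gamma_t(x,\cdot)$. So $H\le c\eta\kappa\rho(s)\Gamma_t$, and by (5) this is at most $c\eta\gamma_x(t)\Gamma_t$. Choosing $c\eta\le2^{-7}$ proves claim 3. ∎

## 4. Exact transitions

Attach to $X$ a Poisson clock that rings at rate $\kappa(X_t)$, and let $\tau$ be its first ring. Put
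$$
S_tf(x)=\mathbb E_x\big[e^{-\int_0^t\kappa(X_v)dv}f(X_t)\big].
$$
The law of $(\tau,X_\tau)$ is $S_t(x,dy)\kappa(y)\,dt$. Let $K(x,\cdot)$ be the law of $X_\tau$. Thus $K$ is the transition kernel of $X$ observed at the rings.

We identify densities with kernels and write $(S*H)_t=\int_0^tS_vH_{t-v}\,dv$. Set
$$
\bar Z_t(x,y)=Z_t(x,y)\kappa(y),\qquad\bar H_t(x,y)=H_t(x,y)\kappa(y)/\kappa(x),
$$
and let $\bar Z$ and $\bar H$ be their integrals over $t$. Lemma 4 gives
$$
\bar Z_t\le c\,\gamma_x(t)\Gamma_t,\qquad\bar H_t\le2^{-6}\gamma_x(t)\Gamma_t. \tag{12}
$$

**Lemma 5.** *For every starting point and every $t>0$, $S_t=\sum_{n\ge0}(Z*H^{*n})_t$. Moreover, $K=\bar Z+K\bar H=\sum_{n\ge0}\bar Z\bar H^n$.*

*Proof.* Fix $y$ and $\epsilon>0$. The function $(v,x)\mapsto Z_{t+\epsilon-v}(x,y)$ is $C^2$ and compactly supported on $[0,t]\times\mathbb R^N$. Apply Itô's formula to $e^{-\int_0^v\kappa(X)}Z_{t+\epsilon-v}(X_v,y)$ and take expectations. Then integrate against $f(y)\,dy$, where $0\le f\in C_c$. This gives
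$$
S_tZ_\epsilon f=Z_{t+\epsilon}f+\int_0^tS_vH_{t+\epsilon-v}f\,dv. \tag{13}
$$

We claim that $Z_\epsilon f\to f$ boundedly and pointwise as $\epsilon\to0$. Substitute $y=e^{\epsilon B}x+(\Sigma_\epsilon^{a(x)})^{1/2}\xi$. For fixed $\xi$ we have $y\to x$ and $a(y)\to a(x)$. Hence $G_\epsilon/g_\epsilon^{a(x)}\to1$ and $G_\epsilon\to\infty$, so $Z_\epsilon/g_\epsilon^{a(x)}\to1$. The last ratio is at most $1$, and dominated convergence proves the claim.

By Lemma 4, $Z_vf(x)$ and $H_vf(x)$ are continuous in $v>0$. Also $H_{t+\epsilon-v}f$ is bounded by a multiple of $(t-v)^{\beta-1}$, uniformly in $x$ and $\epsilon$, because $f$ has compact support. Letting $\epsilon\to0$ in (13) gives $S=Z+S*H$. Multiplying by $\kappa(y)$ and integrating in $t$ gives $K=\bar Z+K\bar H$.

Iterating, $S=\sum_{j<n}Z*H^{*j}+S^{(n)}$, where the nonnegative kernels $S^{(n)}=S*H^{*n}$ decrease with $n$. By (12),
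$$
\int_0^\infty S_t^{(n)}\kappa\,dt=K\bar H^n1\le2^{-6n}.
$$
So $S_t^{(n)}(x,\cdot)$ decreases to zero for almost every $t$. Now use $S_t^{(n+1)}1=\int_0^tS_v^{(n)}H_{t-v}1\,dv$. Since $(S*H)_t1\le1$, dominated convergence extends the conclusion to every $t$. ∎

**Proposition 6.** *The following hold uniformly in the starting point $x$.*

*(a) The pair $(\tau,X_\tau)$ can be sampled at cost $O(1)$. The sampler also reports which term of the series produced its output.*

*(b) Let $F>0$ be computable at cost $O(1)$, with $F(y)\le2F(x)$ for $|x-y|\le1/\Lambda$. Then, for a known constant $c_1\ge2$, the kernel $K(x,dy)F(y)/(c_1F(x))$ has a sampler of cost $O(1)$.*

*Proof.* Propose $(t,y)$ from $\gamma_x(t)\Gamma_t(x,y)$ and accept with the ratio of densities. By (12), this gives samplers for the space-time kernels $\bar Z_t/c$ and $2\bar H_t$. Apply (T4), adding the time increments. By Lemma 5, this samples a known constant multiple of the law of $(\tau,X_\tau)$. Then (T1) gives (a).

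For (b), multiply both kernels by $F(y)/F(x)$. This at most doubles them, and the factors telescope along the series. ∎

**Proof of Theorem 2.** Take $\kappa=\kappa_*$. It suffices to sample $(\tau\wedge v,X_{\tau\wedge v})$ at cost $O(1)$, uniformly in $x$ and $v>0$. Indeed, we can then iterate with $v$ equal to the remaining time. The number of iterations is one plus the number of rings before $t$. It is almost surely finite, and its mean is $1+\mathbb E_x\int_0^t\kappa_*(X_v)\,dv$.

By Lemma 5, the law of $(\tau\wedge v,X_{\tau\wedge v})$ has three parts:

- the law of $(\tau,X_\tau)$ restricted to $\tau<v$;
- $Z_v(x,\cdot)$, placed at time $v$;
- $\sum_{n\ge1}(Z*H^{*n})_v(x,\cdot)$, placed at time $v$.

We need a sampler of cost $O(1)$ for a known constant multiple of each part. We can then equalize the constants by thinning, choose a part uniformly, and apply (T1). Proposition 6 handles the first part. The bound $Z_v\le g_v^{a(x)}$ handles the second.

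For the third part, put $\omega(v,x)=\rho(\kappa(x)v)$. Define kernels from $(v,x)$ to $(v-t,y)$, for $0<t<v$, by
$$
\mathcal K_0=\bar Z_t(x,y)\,\omega(v-t,y),\qquad
\mathcal K_1=\bar H_t(x,y)\,\frac{\omega(v-t,y)}{\omega(v,x)} .
$$
Define a kernel from $(v,x)$ to $y$ by $\mathcal K_2=H_v(x,y)/\gamma_x(v)$. The weights telescope, so $\mathcal K_0\mathcal K_1^n\mathcal K_2=(Z*H^{*(n+1)})_v$.

Let $\hat\gamma(t)=\frac12(\gamma_x(t)+\gamma_x(v-t))$, a sub-probability density on $(0,v)$. By (5),
$$
\rho(s)\rho(s')\le4\rho(s+s')\big(\rho(s)+\rho(s')\big).
$$
On the support of the kernels we also have $\omega(v-t,y)\le4\omega(v-t,x)$ and $\bar Z_t\le4\kappa(x)\Gamma_t$. Therefore
$$
\mathcal K_0\le32\,\hat\gamma(t)\Gamma_t,\qquad\mathcal K_1\le\tfrac12\hat\gamma(t)\Gamma_t,\qquad\mathcal K_2\le\Gamma_v .
$$
Now (T4) applies. ∎

## 5. Fast perfect sampling from a slow coin

**Proposition 7.** *Let $\Pi$ be a Markov kernel on a Borel set $C\subset\mathbb R^N$, with invariant probability $\mu$. Fix $x_0\in C$, and assume the following.*

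1. *$\Pi$ has a sampler of cost at most $\mathsf c\ge1$ that marks some of its outputs. From $x$, the marked outputs have sub-probability density $k(x,\cdot)$, where $\int k(x,y)\,dy\ge1/6$ and $k(x,y)\le2k(x',y)$ for all $x,x',y$.*
2. *When $k(x,y)>0$, a coin of probability $u(x,y)=k(x_0,y)/(8k(x,y))$ can be flipped at cost at most $\Theta\mathsf c$, where $\Theta\ge2$ is known.*

*Then $\mu$ can be sampled exactly at cost $O(\mathsf c\log\Theta)$.*

*Proof.* Note that $1/16\le u\le1/4$. Say that a step from $x$ to $y$ *regenerates* if it is marked and an independent $u(x,y)$-coin gives heads. From any $x$, regenerating steps have sub-probability law $\sigma(dy)=k(x_0,y)\,dy/8$. Its mass $\epsilon$ lies in $[1/48,1/8]$.

Put $\Pi_0(x,\cdot)=\Pi(x,\cdot)-\sigma$, a nonnegative kernel of constant mass $1-\epsilon$. For every initial law $\mu'$, decomposing at the last regeneration gives
$$
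\mu'\Pi^n=\sum_{j<n}\sigma\Pi_0^j+\mu'\Pi_0^n. \tag{14}
$$
The sum is the contribution of paths with at least one regeneration. Taking $\mu'=\mu$ and $n\to\infty$ shows that $\mu=\sum_{j\ge0}\sigma\Pi_0^j$.

*A slow sampler.* Run the chain from $x_0$ and return the state from which the second regenerating step starts. Its law is $\sum_j(\sigma/\epsilon)\Pi_0^j\,\epsilon=\mu$, and the cost is $O(\Theta\mathsf c)$.

Follow this by $n$ steps, each conditioned by rejection not to regenerate. The result has law $\mu\Pi_0^n/(1-\epsilon)^n$, and the cost is $O(n\Theta\mathsf c)$.

*The fast sampler.* Run $n$ steps from $x_0$. If at least one step regenerates, return the endpoint. Otherwise return an independent sample of $\mu\Pi_0^n/(1-\epsilon)^n$. The second case has probability $(1-\epsilon)^n$. By (14), the output has law
$$
\sum_{j<n}\sigma\Pi_0^j+\mu\Pi_0^n=\mu .
$$

It remains to decide cheaply whether some step regenerates. Write
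$$
1-u=\tfrac{31}{32}\cdot\tfrac{32}{31}(1-u).
$$
So we may declare that a marked step fails to regenerate exactly when two independent coins both give heads. The first coin has probability $31/32$. The second has probability $\frac{32}{31}(1-u)\le\frac{30}{31}$, and Huber's factory produces it at cost $O(\Theta\mathsf c)$.

Flip the first coins for all marked steps before any second coin. If one of them gives tails, a regeneration is certain and we return the endpoint. At each step this happens with conditional probability at least $1/192$. So the second coins and the slow sampler are needed with probability at most $e^{-n/192}$. The total cost is
$$
O(n\mathsf c)+e^{-n/192}\,O(n\Theta\mathsf c).
$$
Take $n=\lceil192\log\Theta\rceil$. ∎

## 6. Proof of Theorem 1

Let $C=\{|x|\le4\Lambda\}$ and $C'=\{|x|\le3\Lambda\}$. Put $U=V^{1/6}$, so that $U\ge\langle x\rangle^r\ge\langle x\rangle$.

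### Step 1. The clock and a lower bound on densities

For $x,y\in C$ and $t\in[1,2]$, consider the control
$$
\mathsf u(v)=E^\top e^{(t-v)B^\top}(\Sigma_t^I)^{-1}(y-e^{tB}x).
$$
It steers $\dot{\mathsf x}=B\mathsf x+E\mathsf u$ from $x$ to $y$ in time $t$. By (2), there is $R=c\Lambda\ge5\Lambda$ such that always $|\mathsf u|\le R$ and $|\mathsf x|\le R-1$.

Put $\bar w=\Lambda(1+R^2)^{p/2}$. Let $\kappa_0$ be the least integer exceeding both $\sup_{|x|\le R}\kappa_*(x)$ and $8\bar wR^2$. Then $\kappa_0$ is poly. Set
$$
\kappa(x)=\kappa_0\max(1,|x|/R)^r,\qquad h=1/\kappa_0 .
$$
This $\kappa$ is admissible, and $\Lambda\le\kappa_0\le\kappa\le\kappa_0U$.

Let $z(x,y)=\int_h^{2h}\bar Z_t(x,y)\,dt$, so that $K\ge z$. Let $z^{(n)}$ be its $n$-fold composition. We claim that there is a known $M\ge2$, with $\log M$ poly, such that
$$
z^{(\kappa_0)}(x,y)\ge1/M,\qquad\bar Z_t(x,y)\le M\qquad(x,y\in C,\ t\ge h/4). \tag{15}
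$$
The upper bound holds because $\bar Z_t\le\kappa_0(c\bar w)^{N/2}(4\kappa_0)^{D/2}$, by Lemma 4 and (2).

For the lower bound, let $n=\kappa_0$ and fix $t_1,\dots,t_n\in[h,2h]$. Their sum lies in $[1,2]$. Take the controlled path from $x$ to $y$ of that duration, and put $\mathsf x_i=\mathsf x(t_1+\dots+t_i)$. By Cauchy–Schwarz, $q_{t_i}^I(\mathsf x_{i-1},\mathsf x_i)$ is at most the integral of $|\mathsf u|^2$ over the $i$-th interval, hence at most $2hR^2$.

Now let $x_0=x$, $x_n=y$, and $|x_i-\mathsf x_i|\le\delta\le1$ for $0<i<n$. By (2),
$$
q_{t_i}^{a(x_i)}(x_{i-1},x_i)^{1/2}\le\bar w^{1/2}\big((2h)^{1/2}R+ch^{-m}\delta\big)\le\tfrac12+c\bar w^{1/2}h^{-m}\delta .
$$
Choose $\delta$ so that the right side is at most $1$, with $1/\delta$ poly. Claim 4 of Lemma 4 gives $\bar Z_{t_i}(x_{i-1},x_i)\ge\kappa_0/4$. Integrating over the $x_i$ and the $t_i$ yields
$$
z^{(n)}(x,y)\ge4^{-n}(\delta/\sqrt N)^{Nn}.
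$$
This proves (15).

### Step 2. The invariant measure and return times

Outside $C$ we have $U^5\ge2\Lambda^2$, and so
$$
LV\le-U^5/(2\Lambda)\qquad\text{on }C^c. \tag{16}
$$
Keeping each ring with probability $1/\kappa(X_t)\le1/2$ produces an independent Poisson process of rate one. By (15), from any $x\in C$, the law of $X$ at an independent exponential time dominates $2^{-\kappa_0}(\kappa_0M)^{-1}\mathbf 1_C(y)\,dy$. Thus $C$ is petite.

We use [MT, Theorem 4.2]: a non-explosive right process is positive Harris recurrent if $LV\le-c'f+c''\mathbf 1_C$, where $c'>0$, $f\ge1$, and $C$ is a closed petite set on which $V\ge0$ is bounded. Hence $\nu$ exists and is unique.

Dynkin's formula gives $t^{-1}\int_0^tP_vU^5\,dv\le\Lambda^2+\Lambda V/t$. Therefore $\nu(U^5\wedge j)\le\nu\big(j\wedge(\Lambda^2+\Lambda V/t)\big)$ for every $j$. Letting $t\to\infty$ and then $j\to\infty$ gives $\nu(U^5)\le\Lambda^2$. In particular,
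$$
\nu(\kappa)<\infty,\qquad\nu(|x|\le2\Lambda)\ge\tfrac12. \tag{17}
$$

The finite measure $\pi=\kappa\nu$ is $K$-invariant. Indeed, for the two-sided stationary process and $f\ge0$, a time shift gives
$$
\pi Kf=\mathbb E\Big[\kappa(X_0)f(X_0)\int_0^\infty\kappa(X_{-t})\,e^{-\int_{-t}^0\kappa(X_v)dv}\,dt\Big]=\pi(f).
$$

Put $K_o(x,dy)=K(x,dy)\mathbf 1_{C^c}(y)$, $F_0=12\Lambda\kappa_0U^2$ and $F=F_0+2$. By concavity, $L(U^2)\le\frac13U^{-4}LV$. So (16) gives $LF_0\le-2\kappa$ on $C^c$. Everywhere, $LF_0\le\kappa F_0$ and $LV\le\kappa V$.

If $0\le f\in C^2$ and $Lf\le\kappa f$, then Itô's formula and localization give $K(f-Lf/\kappa)\le f$. Applying this to $F_0$ and to $V$, we obtain, on all of $\mathbb R^N$,
$$
K_oF\le F-2,\qquad K_o\big(V+U^4/(2\Lambda\kappa_0)\big)\le V. \tag{18}
$$
Iteration gives $\sum_{j\ge0}K_o^j1\le F/2$ and $\sum_{j\ge1}K_o^jU^4\le2\Lambda\kappa_0V$. Since $V$ is poly on $C$,
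$$
\sup_C\ \sum_{j\ge0}K_o^j(F^2)\quad\text{is poly}. \tag{19}
$$

Iterate the identity $\pi=\pi|_C+\pi K_o$. The remainder vanishes because $\pi$ is finite and $K_o^j1\to0$. Hence
$$
\pi=\pi|_C\sum_{j\ge0}K_o^j. \tag{20}
$$

Let $K_C$ be the kernel of the $K$-chain observed at its successive visits to $C$. By Proposition 6 and (19), it can be sampled at poly cost. By (20), it preserves $\pi|_C$. Since $\kappa$ is constant on $C$, it also preserves $\nu_C=\nu(\,\cdot\mid C)$.

### Step 3. Sampling $\nu_C$

For $\theta\in(0,1)$, let $Q=\sum_{j\ge1}\theta(1-\theta)^{j-1}K_C^j$. This kernel preserves $\nu_C$ and can be sampled at cost $\text{poly}/\theta$. We choose $\theta$ and a known $\delta_0>0$ such that
$$
\|Q(x,\cdot)-Q(x',\cdot)\|\le1-\delta_0\qquad(x,x'\in C). \tag{21}
$$

*Case (a).* Take $\theta=1/2$. Then $Q(x,dy)\ge2^{-\kappa_0}z^{(\kappa_0)}(x,y)\,dy$ on $C$. By (15), we may take $\delta_0=2^{-\kappa_0}M^{-1}N^{-N/2}$.

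*Case (b).* Take $\theta=1/(8T\kappa_0)$. Then $Q(x,\cdot)$ is the law of $X$ at the first ring of a clock of rate $\mathbf 1_C(X_t)/(8T)$. This description extends $Q$ to all starting points. The clock rings before time $T$ with probability at most $1/8$, so $\|Q(x,\cdot)-P_TQ(x,\cdot)\|\le1/8$. By (M), we may take $\delta_0=1/4$.

Let $i=\lceil\delta_0^{-1}\log(3M^2)\rceil$. By (21),
$$
\|Q^i(x,\cdot)-\nu_C\|\le1/(3M^2)\qquad(x\in C). \tag{22}
$$

We apply Proposition 7 to $\Pi=Q^iK_C$. Consider the first $K$-step within the final $K_C$-step. Mark the output if this step comes from the term $n=0$ of the series, has duration at least $h/4$, and lands in $C'$. In that case the $K_C$-step ends there. The marked density is
$$
k(x,y)=\int Q^i(x,dx')\,z'(x',y),\qquad\text{where}\quad z'(x',y)=\mathbf 1_{C'}(y)\int_{h/4}^1\bar Z_t(x',y)\,dt .
$$
Let $\bar k(y)=\int\nu_C(dx')z'(x',y)$. We need two bounds on it.

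*Pointwise bound.* Let $y\in C'$. Then $z'(\cdot,y)$ vanishes outside $C$ and dominates $z(\cdot,y)$. Also $\pi\ge\pi|_C\,z^{(\kappa_0-1)}$, by invariance. So (15) gives
$$
\bar k(y)=\pi(C)^{-1}\int\pi(dx')z'(x',y)\ge1/M .
$$

*Total mass.* By Lemma 5 and (12), $\bar Z1=1-K\bar H1\ge63/64$. If $|x'|\le2\Lambda$, then $\bar Z_t(x',\cdot)$ is supported in $C'$ and has mass at most $\kappa_0$. Hence $\int z'(x',y)\,dy\ge\frac{63}{64}-\frac14\ge\frac12$. By (17), $\int\bar k\ge1/4$.

Since $0\le z'\le M$, (22) gives $|k(x,y)-\bar k(y)|\le1/(3M)$. Both functions vanish for $y\notin C'$. Therefore
$$
\tfrac23\bar k(y)\le k(x,y)\le\tfrac43\bar k(y)\qquad\text{for all }x,y\in C .
$$
This verifies hypothesis 1 of Proposition 7, with $\mathsf c=i\cdot\text{poly}/\theta$.

For hypothesis 2, fix $y\in C'$. Draw $x'\sim Q^i(x,\cdot)$ and $t$ uniform on $(0,1)$. Return heads with probability $\mathbf 1\{t\ge h/4\}\bar Z_t(x',y)/M$. This coin costs $O(\mathsf c)$ and has probability $k(x,y)/M\ge2/(3M^2)$. Applying (T3) to the coins for $x_0$ and $x$ verifies hypothesis 2 with $\Theta=O(M^2)$.

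Thus $\nu_C$ can be sampled exactly at cost $\text{poly}\cdot(\log M)^2/(\theta\delta_0)$. This is $\exp(\text{poly})$ in case (a) and $T\cdot\text{poly}$ in case (b).

### Step 4. Restoring the tails

By (L), $|\nabla\log F|\le\Lambda/3$, so Proposition 6(b) applies to $F$. Discard its outputs in $C$, and amplify by the factor $c_1F(x)/(F(x)-1)$. This gives a sampler for
$$
\frac{K_o(x,dy)F(y)}{F(x)-1}. \tag{23}
$$
By (18), the mass of (23) is at most $1-1/(F(x)-1)$. So (T2) applies, and the cost is $O(F(x))$.

Let $F_*$ be a known poly upper bound for $F$ on $C$. One trial of the final algorithm runs as follows.

1. Draw $x\sim\nu_C$. Continue with probability $F(x)/F_*$, and otherwise fail.
2. Starting from $x$, repeat the following. At the current state $y$, stop with probability $1/F(y)$. Otherwise move according to (23), and fail if that sampler fails.
3. On stopping at $y$, return $y$ with probability $\kappa_0/\kappa(y)$, and otherwise fail.

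The moves in stage 2 have kernel $K_o(x,dy)F(y)/F(x)$. The weights telescope, so the expected occupation measure of stage 2 is
$$
F(x)^{-1}\sum_{j\ge0}K_o^j(x,dy)F(y).
$$
A visit to $y$ costs $O(F(y))$. By (19), stage 2 therefore has poly cost.

The stopping point has sub-probability law $F(x)^{-1}\sum_jK_o^j(x,\cdot)$. By (20), one trial samples
$$
\frac1{F_*}\Big(\nu_C\sum_{j\ge0}K_o^j\Big)(dy)\,\frac{\kappa_0}{\kappa(y)}
=\frac{\kappa_0\,\pi(dy)}{F_*\,\pi(C)\,\kappa(y)}=\frac{\nu(dy)}{F_*\,\nu(C)} .
$$
This is a multiple of $\nu$ with mass at least $1/F_*$. Repeating until success returns an exact sample of $\nu$ after at most $F_*$ trials on average. Together with Step 3, this proves both parts of Theorem 1. ∎

## 7. Proof of Corollary 3

The mean of $f$ over $n$ independent outputs of Theorem 1 is unbiased and has variance $\operatorname{Var}_\nu(f)/n$. This gives the upper bounds.

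For optimality, take $d=m=1$, $a=1$ and $b(x)=-x+b_0(x)$, where $b_0$ is Borel, $|b_0|\le1$, and $b_0=0$ outside $[0,1]$. These equations satisfy (A) and (L) with common constants and a common $V$. The density of $\nu$ is proportional to $\exp(-x^2+2\int_0^xb_0)$, so
$$
\frac{\nu([1,\infty))}{\nu((-\infty,-1])}=\exp\Big(2\int_0^1b_0\Big).
$$
Both probabilities are bounded below uniformly in $b_0$. Estimating both with root mean square error $\varepsilon$ therefore estimates $\int_0^1b_0$ with error $O(\varepsilon)$. By the classical lower bound for randomized integration of bounded functions [N], this takes $\Omega(\varepsilon^{-2})$ evaluations of $b_0$ in the worst case. ∎
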